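\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}_{\chi}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ua}{{\underline{\mathbf{a}}}}
\newcommand{\YD}{{}^{G}_{G}\mathcal{YD}^{\Phi}}
\newcommand{\YA}{{}^{A}_{A}\mathcal{YD}}
\newcommand{\rts}{\triangle^{+}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
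\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Diagonal finite quasi-quantum groups]{A short proof of the classification of diagonal finite quasi-quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M15}
\keywords{Majid algebra, Nichols algebra, generation in degree one}

\begin{abstract}
We give a short proof of the theorem of Huang, Liu, Yang and Ye which describes the finite-dimensional connected graded pointed Majid algebras of diagonal type by root data. The hard part is generation in degree one. We prove it without classifying arithmetic root systems in any rank and without presenting any Nichols algebra. The key observation is that a smallest counterexample can be reflected even where a quantum Serre relation fails. Its roots are therefore indivisible, and a parity argument leads to a contradiction. Angiono's generation theorem for pointed Hopf algebras over abelian groups is reproved along the way.
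\end{abstract}
\maketitle

\section{Introduction}
Pointed finite tensor categories are the comodule categories of finite-dimensional pointed Majid algebras, the duals of elementary quasi-Hopf algebras. Etingof and Gelaki \cite{EG} related such algebras to ordinary Hopf algebras by passing to a larger group on which the associator is a coboundary. Developing this idea, Huang, Liu, Yang and Ye \cite[Theorem 5.7]{HLYY} proved that the connected coradically graded ones of diagonal type are bosonizations $\B(\DD)\#\kk G$ of Nichols algebras attached to root data $\DD$. Our aim is a simpler proof of their theorem, which appears below as Theorem \ref{main}.

The difficulty lies in showing that these algebras are generated in degree one. The original proof uses Angiono's list of defining relations of Nichols algebras and his examination of each relation \cite{A}, both of which rest on Heckenberger's classification of arithmetic root systems \cite{H3}. Angiono and Galindo \cite{AG} found a quicker reduction to Hopf algebras, after which they quote Angiono's generation theorem. Heckenberger and Schneider \cite[Chapter 15]{HS} reproved that theorem by reflecting pre-Nichols algebras. This reduces it to the quantum Serre relations, which they obtain from the classification in rank two and its consequences in rank three. The recent preprint \cite{P} announces generation in degree one for all finite-dimensional pointed Hopf algebras. We have seen only extracts of it, so we make no comparison with its argument, and we use nothing from it.

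There are three problems to solve. The first is to normalize the associator. We do so on a free abelian cover of $G$, which avoids the chain maps of \cite{HLYY} and the computation of $H^3(G,\kk^*)$. The second is to remove the associator, and one braided functor does this. The third is generation. Here we borrow the reduction to Serre relations from \cite{HS}, and the device of treating a failed relation as a new generator from Andruskiewitsch and Schneider \cite{AS}. What we believe to be new is the proof of the Serre relations in Subsection \ref{serre}. A smallest algebra violating one of them has rank two and still admits all reflections, so none of its roots is divisible by $2$. This leaves two kinds of Dynkin diagram, and a determinant rules out both. The argument takes about a page and replaces every use of a classification.

We quote only general tools: bosonization, Kharchenko's PBW theorem, the cohomology of a lattice, and the translation of the word ``arithmetic'' into finiteness of a PBW basis. No result of \cite{HLYY} and no generation theorem is assumed. The definition of a root datum in \cite{HLYY} needs two small repairs, explained in Remark \ref{repair}.

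Section 2 collects the tools. Section 3 treats $3$-cocycles, and Section 4 treats diagonal Nichols algebras and root data. Section 5 proves that finite-dimensional pre-Nichols algebras of diagonal type are Nichols algebras. The classification follows in Section 6.

The field $\kk$ is algebraically closed of characteristic zero. We fix primitive $m$-th roots of unity $\zeta_m$ with $\zeta_{lm}^{l}=\zeta_m$, and write $(k)_q=1+q+\dots+q^{k-1}$. Cochains are normalized and take values in $\kk^*$. An $\N$-graded Hopf algebra $H$ always has $H_0=\kk$, and $P(H)$ is its space of primitive elements.

\section{Preliminaries}
This section fixes notation and states the standard facts that we use.

\subsection{Twisted Yetter-Drinfeld modules}
Let $\Phi$ be a $3$-cocycle on a finite group $G$. An object of the braided category $\YD$ is a $G$-graded space with a twisted action of $G$, in which $g$ sends degree $h$ to degree $ghg^{-1}$. It is of \emph{diagonal type} if it is a direct sum of one-dimensional objects. For abelian $G$ put
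\[ \tPhi_g(e,f)=\frac{\Phi(g,e,f)\Phi(e,f,g)}{\Phi(e,g,f)} . \]
On vectors $v,v',v''$ of degrees $g,g',g''$, the action, associativity and braiding then satisfy
\begin{gather*}
e\rhd(f\rhd v)=\tPhi_g(e,f)\,ef\rhd v,\qquad
e\rhd(v\otimes v')=\tPhi_e(g,g')\,(e\rhd v)\otimes(e\rhd v'),\\
a((v\otimes v')\otimes v'')=\Phi(g,g',g'')^{-1}v\otimes(v'\otimes v''),\qquad
c(v\otimes v')=(g\rhd v')\otimes v .
\end{gather*}
Among the $\N$-graded Hopf algebras generated by $V$ in degree one, the largest is the tensor algebra $T_\Phi(V)$. The smallest is the Nichols algebra $\B(V)$, which is the only one with $P=V$.

\subsection{Pre-Nichols algebras and arithmetic root systems}\label{pre}
Let $\chi$ be a bicharacter on a lattice $\Gamma$ of rank $\theta$, and put $\tchi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$. Let $\V$ be the category of $\Gamma$-graded spaces with the usual associativity and the braiding $v\otimes w\mapsto\chi(\deg v,\deg w)\,w\otimes v$.

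A \emph{pre-Nichols algebra} on a basis $E=(e_1,\dots,e_\theta)$ of $\Gamma$ is a Hopf algebra $R$ in $\V$ generated by nonzero elements $X_i$ of degree $e_i$. Thus our pre-Nichols algebras are associative and $\Gamma$-graded, and the $X_i$ are primitive. We call $\theta$ the rank of $R$. The largest such algebra is the free algebra $T(\chi,E)$, and the smallest is the Nichols algebra $\B(\chi,E)$. The \emph{Dynkin diagram} of $(\chi,E)$ records the vertex labels $q_{ii}=\chi(e_i,e_i)$ and the edge labels $\tq_{ij}=\tchi(e_i,e_j)$.

Kharchenko's theorem \cite{K} (see also \cite[\S1.1]{A}) says that $R$ has a totally ordered set of homogeneous \emph{restricted PBW generators} $Y$, with \emph{heights} $2\le h(Y)\le\infty$, such that the ordered monomials with exponents below the heights form a basis. If $h(Y)$ is finite, it is the order of $\chi(\deg Y,\deg Y)$.

The pair $(\chi,E)$ defines an \emph{arithmetic root system} if its Weyl groupoid is full and finite, a condition on the Dynkin diagram alone. This holds if and only if $\B(\chi,E)$ has finitely many restricted PBW generators \cite{H1,H2}. We use the notion only in this form, and not at all in Section 5.

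\subsection{Bosonization and duality}\label{bos}
The coradically graded pointed Majid algebras $\MM$ with $\MM_0=(\kk G,\Phi)$ are the bosonizations $R\#\kk G$, where $R$ is an $\N$-graded Hopf algebra in $\YD$ with $P(R)=R_1$; see \cite[Theorem 5.8 and \S6.1]{AP}. One says that $\MM$ is of \emph{diagonal type} if $R_1$ is, and \emph{connected} if the degrees occurring in $R_1$ generate $G$. Twisting $\MM$ by a $2$-cochain $J$ on $G$ multiplies $\Phi$ by $\partial J$ and rescales the structure maps of $R$ on $G$-homogeneous components. It preserves all these properties.

We also need Radford's theorem in $\V$; see \cite[Lemma 3.1]{AHS} or \cite[Chapter 3]{HS}. Let $\varpi\colon R\to A$ be a Hopf algebra projection onto a finite-dimensional Hopf subalgebra. The algebra of coinvariants
\[ K=\{w\in R:(\id\otimes\varpi)\Delta w=w\otimes1\} \]
is a Hopf algebra in the category $\YA$ of Yetter-Drinfeld modules over $A$ in $\V$, for the adjoint action and the coaction $\delta=(\varpi\otimes\id)\Delta$. Multiplication gives $K\#A\cong R$. Conversely, a Hopf algebra $H$ in $\YA$, with coproduct $w\mapsto w^{(1)}\otimes w^{(2)}$, is the algebra of coinvariants of a Hopf algebra $H\#A$ in $\V$, in which $\Delta w=(w^{(1)}\otimes1)\,\delta(w^{(2)})$.

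In each of $\YD$, $\V$ and $\YA$, a finite-dimensional Hopf algebra $H$ has a dual Hopf algebra $H^*$ in the same category. The primitives of either are dual to the indecomposables of the other. So if $H$ is $\N$-graded, one of $H$, $H^*$ is generated in degree one exactly when the other has all its primitives in degree one.

\section{Normalized $3$-cocycles and their resolution}
In this section and the next,
\[ G=\Z_{m_1}\times\dots\times\Z_{m_n},\qquad m_n\mid m_{n-1}\mid\dots\mid m_1 . \]
Let $\Lambda=\Z^n$ with basis $\epsilon_1,\dots,\epsilon_n$, let $\pi\colon\Lambda\to G$ be the projection, and let $\Lambda_0=\ker\pi$. For $y\in\Lambda$, let $\bar y\in y+\Lambda_0$ be given by $0\le\bar y_i<m_i$. For a $2$-cochain $J$ on $\Lambda$ put
\[ \partial J(x,y,z)=\frac{J(y,z)J(x,y+z)}{J(x+y,z)J(x,y)},\qquad \eta(x,y)=\frac{J(x,y)}{J(y,x)} . \]
If $\partial J=\pi^*\Phi$, substitution gives
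\begin{equation}\label{eta}
\tPhi_{\pi z}(\pi x,\pi y)=\frac{\eta(x,z)\,\eta(y,z)}{\eta(x+y,z)} .
\end{equation}
The left side is $1$ when any of $x,y,z$ lies in $\Lambda_0$. Hence $\eta$ restricts to a bicharacter $\psi$ on $\Lambda\times\Lambda_0$.

Let $\ua=(a_{ik})_{i\le k}$ be integers with $0\le a_{ik}<m_k$. Define a bicharacter $\psi_\ua$ on $\Lambda\times\Lambda_0$ by letting $\psi_\ua(\epsilon_k,m_i\epsilon_i)$ be $\zeta_{m_k}^{a_{ik}}$ for $i\le k$, and $1$ for $i>k$. It is trivial on $\Lambda_0\times\Lambda_0$. The cochain $J_\ua(x,y)=\psi_\ua(x,y-\bar y)$ has $\psi=\psi_\ua$ and $\partial J_\ua=\pi^*\Phi_\ua$, where
\[ \Phi_\ua(\pi x,\pi y,\pi z)=\psi_\ua(x,\bar y+\bar z-\overline{y+z})
=\prod_{i\le k}\zeta_{m_k}^{\,a_{ik}x_k\lfloor(\bar y_i+\bar z_i)/m_i\rfloor}. \]
These are the abelian cocycles of \cite{HLYY} and their resolutions, with $a_{ii}$ written there as $a_i$. For the use of antisymmetrization in the next proof, compare \cite[\S3]{AG}.

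\begin{proposition}\label{normal}
If the degrees of the one-dimensional objects of $\YD$ generate $G$, then $\Phi$ is cohomologous to some $\Phi_\ua$.
\end{proposition}

\begin{proof}
The antisymmetrization of a cocycle on a lattice is multiplicative in each variable, and is trivial exactly when the cocycle is a coboundary \cite[Theorem V.6.4]{B}. For $\Phi$, its value at $(g,e,f)$ is $\tPhi_g(e,f)/\tPhi_g(f,e)$. This is $1$ if $g$ is the degree of a one-dimensional object. Hence $\pi^*\Phi=\partial J$ for some $J$.

We may multiply $J$ by a bicharacter of $\Lambda$. As $\kk^*$ is divisible, we can thus arrange $\psi(\epsilon_k,m_i\epsilon_i)=1$ for $i>k$. Since $\eta$ is alternating, $\psi$ is then trivial on $\Lambda_0\times\Lambda_0$. So $\psi(\epsilon_k,m_i\epsilon_i)^{m_k}=1$, and $\psi=\psi_\ua$ for some $\ua$. After dividing $\Phi$ by $\Phi_\ua$ and $J$ by $J_\ua$ we have $\psi=1$, and we must show that $\Phi$ is a coboundary.

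Multiplying $J$ by a coboundary changes neither $\partial J$ nor $\eta$. On $\Lambda_0$, $J$ is a symmetric $2$-cocycle, so we may assume it trivial there. Let $\kappa,\kappa'\in\Lambda_0$ and put $f(\kappa+\bar y)=J(\kappa,\bar y)$. Multiplying $J(x,y)$ by $f(x)f(y)/f(x+y)$, we obtain in addition $J(\kappa,\bar y)=1$. Now $\partial J(\kappa,\kappa',\bar y)=1$ gives $J(\kappa,y)=1$ for all $y$, and $\psi=1$ gives $J(y,\kappa)=1$. The equations $\partial J(\kappa,x,y)=\partial J(x,y,\kappa)=1$ then say that $J$ descends to $G$.
\end{proof}

\section{Nichols algebras of diagonal type and root data}
Throughout this section $\Phi=\Phi_\ua$ and $J=J_\ua$.

\subsection{Removing the associator}
Let $s\in\Lambda$ and let $\xi$ be a character of $\Lambda$. Call $(s,\xi)$ \emph{admissible} if $\xi(\kappa)=\psi_\ua(s,\kappa)$ for all $\kappa\in\Lambda_0$. By \eqref{eta}, the functions $\lambda\colon\Lambda\to\kk^*$ with
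\[ \lambda(x)\lambda(y)=\tPhi_{\pi s}(\pi x,\pi y)\,\lambda(x+y) \]
are those of the form $\lambda(x)=\eta(x,s)\xi(x)$. Such a function descends to $G$ exactly when $(s,\xi)$ is admissible. So the one-dimensional objects of degree $\pi s$ in $\YD$ are the lines $L(s,\xi)$, with $(s,\xi)$ admissible, on which $\pi x$ acts by $\eta(x,s)\xi(x)$.

Let $V=\bigoplus_{j=1}^\theta L(s_j,\xi_j)$, and let $E$ be the standard basis of $\Gamma=\Z^\theta$. For $\alpha\in\Gamma$ put $s_\alpha=\sum_j\alpha_js_j$ and $\xi_\alpha=\prod_j\xi_j^{\alpha_j}$. These pairs are admissible. Define $\chi(\alpha,\beta)=\xi_\beta(s_\alpha)$.

\begin{lemma}\label{untwist}
The Hopf algebras $T_\Phi(V)$ and $\B(V)$ are obtained from $T(\chi,E)$ and $\B(\chi,E)$ by multiplying the $(\alpha,\beta)$-component of the product by $J(s_\alpha,s_\beta)$, and that of the coproduct by its inverse.
\end{lemma}

\begin{proof}
Define $\F\colon\V\to\YD$ by regarding each component $W_\alpha$ of $W$ as a sum of copies of $L(s_\alpha,\xi_\alpha)$. Define $\F(W)\otimes\F(W')\to\F(W\otimes W')$ to be the scalar $J(s_\alpha,s_\beta)$ on $W_\alpha\otimes W'_\beta$. This map commutes with the action by \eqref{eta}, and with associativity because $\partial J=\pi^*\Phi$. It commutes with the braidings because
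\[ \eta(s_\alpha,s_\beta)\,\xi_\beta(s_\alpha)\,J(s_\beta,s_\alpha)=J(s_\alpha,s_\beta)\,\chi(\alpha,\beta). \]
So $\F$ is a braided monoidal functor, and it acts on Hopf algebras by the stated rescaling. Rescaling affects neither generation by the $X_j$ nor the space of primitives. The lemma follows.
\end{proof}

In particular, the restricted PBW generators of $\B(\chi,E)$ are restricted PBW generators of $\B(V)$, with the same heights and for any bracketing of the monomials.

\subsection{Root data}
We now express admissibility in coordinates.

\begin{definition}\label{datum}
A \emph{root datum} $\DD=(\mathcal D,\mathbf S,\mathbf X)$ over $G$ consists of the Dynkin diagram $\mathcal D$ of an arithmetic root system of some rank $\theta$, and integer matrices $\mathbf S=(s_{jk})_{\theta\times n}$ and $\mathbf X=(x_{kj})_{n\times\theta}$ with $0\le s_{jk},x_{kj}<m_k^2$, such that:
\begin{itemize}
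\item[(R1)] the rows of $\mathbf S$ generate $\prod_k\Z_{m_k^2}$, that is, $\sum_jt_{lj}s_{jk}\equiv\delta_{lk}\pmod{m_k^2}$ for some integers $t_{lj}$;
\item[(R2)] $\mathcal D$ is the diagram of the bicharacter $\chi(e_i,e_j)=\prod_k\zeta_{m_k^2}^{s_{ik}x_{kj}}$;
\item[(R3)] for some $\ua$ and all $i,j$ we have $x_{ij}\equiv\sum_{k\ge i}\frac{m_i}{m_k}a_{ik}s_{jk}\pmod{m_i}$.
\end{itemize}
\end{definition}

Multiplying (R3) by $t_{lj}$ and summing over $j$ gives, modulo $m_i$,
\begin{equation}\label{cong}
\sum_jx_{ij}t_{lj}\equiv0\quad(l<i),\qquad \sum_jx_{ij}t_{lj}\equiv\frac{m_i}{m_l}\,a_{il}\quad(l\ge i).
\end{equation}
Thus $\DD$ determines $\ua$. Let $s_j$ be the $j$-th row of $\mathbf S$, and put $\xi_j(\epsilon_i)=\zeta_{m_i^2}^{x_{ij}}$. Evaluation at $m_i\epsilon_i$ shows that (R3) is exactly the admissibility of the pairs $(s_j,\xi_j)$. We set
\[ \B(\DD)=\B\Big(\bigoplus_jL(s_j,\xi_j)\Big),\qquad \MM(\DD)=\B(\DD)\#\kk G . \]

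\begin{remark}\label{repair}
These are the algebras of \cite{HLYY}, and \eqref{cong} are the congruences of Proposition 4.10 there. We depart from that text in two places.

First, \cite[Remark 4.11]{HLYY} mentions both orderings of the cyclic factors and adopts $m_1\mid\dots\mid m_n$. Then $J_\ua$ need not descend to $\prod_k\Z_{m_k^2}$, as $m_1=2$, $m_2=4$, $a_{12}=1$ shows. With our ordering it does, and no group is lost.

Second, \cite[Definition 4.13]{HLYY} imposes only the first congruences in \eqref{cong}, and these do not imply (R3). For $G=\Z_2$, $\mathbf S=(1,1)^{\mathrm t}$ and $\mathbf X=(2,1)$ they are vacuous and the diagram $(q_{11},\tq_{12},q_{22})=(-1,\zeta_4^{-1},\zeta_4)$ is arithmetic, but $a_{11}$ would have to be both even and odd. Since (R3) is the condition for the action to descend to $G$, Definition \ref{datum} retains exactly the data for which $\B(\DD)$ is defined.
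\end{remark}

\section{Finite-dimensional pre-Nichols algebras}
All pre-Nichols algebras in this section are finite-dimensional. We give a direct proof of the following theorem of Angiono \cite{A}.

\begin{theorem}\label{gen}
Every finite-dimensional pre-Nichols algebra in $\V$ is a Nichols algebra.
\end{theorem}

\subsection{Roots}
Let $R$ be a pre-Nichols algebra on $E$, with Hilbert series $\mathcal H_R=\sum_\beta(\dim R_\beta)t^\beta$. Write $N_\beta$ for the order of $\chi(\beta,\beta)$, and $[\beta]=(N_\beta)_{t^\beta}$. By Kharchenko's theorem,
\begin{equation}\label{hilb}
\mathcal H_R=\prod_{\beta\in\rts(R)}[\beta],\qquad 2\le N_\beta<\infty,
\end{equation}
for a finite multiset $\rts(R)$ in $\N E\setminus\{0\}$, whose members we call the \emph{roots} of $R$. This factorization is unique: given two, cancel the common factors and compare the coefficients of $t^\beta$ for a remaining $\beta$ with least coordinate sum. Each $e_i$ is a root, so every vertex label is a root of unity different from $1$.

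For $w\in R_\beta$ put $\ad_iw=X_iw-\chi(e_i,\beta)wX_i$, and let $X_i\otimes D_iw$ be the component of $\Delta w$ in $R_{e_i}\otimes R$. Then $D_iX_j=\delta_{ij}$ and $D_i(ww')=(D_iw)w'+\chi(\beta,e_i)\,wD_iw'$. Hence
\begin{equation}\label{comm}
D_i\ad_i-q_{ii}\ad_iD_i=1-\tchi(e_i,\beta)\qquad\text{on }R_\beta .
\end{equation}

\begin{lemma}\label{string}
Let $i\ne j$, and let $\beta$ be a root with $e_j$-coordinate $1$. If $\tchi(e_i,\beta)\ne1$, then $\beta+e_i$ or $\beta-e_i$ is a root.
\end{lemma}

\begin{proof}
Project $R$ onto the subalgebra generated by the $X_l$ with $l\ne j$. The Hilbert series of the coinvariants is the product of those factors of \eqref{hilb} that involve $e_j$. So a vector with $e_j$-coordinate $1$ is a root exactly when it is the degree of a nonzero coinvariant. The coinvariants are stable under $\ad_i$ and $D_i$, and by \eqref{comm} these operators cannot both kill a nonzero element of degree $\beta$.
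\end{proof}

\subsection{Reflections}
Fix $i$, and let $q=q_{ii}$ have order $N$. The element $X_i^N$ is primitive with self-braiding $1$. It is zero, since otherwise it would generate a polynomial ring. So $R$ projects onto its Hopf subalgebra $A=\kk[X_i]/(X_i^N)$, and $R=K\#A$. Grade $K$ by the number of letters other than $X_i$. The elements $\ad_i^kX_j$ with $j\ne i$ generate an $\ad_i$-stable subalgebra $K'\subseteq K$. Then $K'A$ is a subalgebra containing every $X_l$, so $K'=K$. Thus $K$ is generated by $K_1$, and the nonzero $\ad_i^kX_j$ form a basis of $K_1$.

By coassociativity, the coaction on any object of $\YA$ has the form
\[ \delta(w)=\sum_{k<N}X_i^k\otimes D^kw/(k)_q! \]
for an operator $D$. On $K$ we have $D=D_i$. Since evaluation is a morphism, $D$ and the action of $X_i$ on $K^*$ are the transposes of $D_i$ and $\ad_i$, up to a nonzero scalar on each $\Gamma$-homogeneous component. For $H=K$ or $K^*$ we have
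\begin{equation}\label{prim}
P(H\#A)=\kk X_i\oplus\{w\in P(H):Dw=0\}.
\end{equation}
Indeed, a primitive in $H_l\#A$ with $l>0$ is killed by $\varpi$, so it lies in $H$ and has $\delta(w)=1\otimes w$. Moreover, $w\in H$ lies in $P(H)$ exactly when $\Delta w=w\otimes1+\delta(w)$ in $H\#A$.

Induction using \eqref{comm} gives
\begin{equation}\label{lower}
D_i\ad_i^{k+1}X_j=(k+1)_q\,(1-q^k\tq_{ij})\,\ad_i^kX_j\qquad(j\ne i).
\end{equation}
Let $r_{ij}\le N-1$ be the least $k\ge0$ for which this coefficient vanishes, and put $u_{ij}=\ad_i^{r_{ij}+1}X_j$. By \eqref{prim}, $u_{ij}$ is primitive in $R$. So the \emph{Serre relations} $u_{ij}=0$ hold in a Nichols algebra. Define an automorphism $\sigma_i$ of $\Gamma$ by $\sigma_ie_i=-e_i$ and $\sigma_ie_j=e_j+r_{ij}e_i$.

\begin{definition}
A \emph{reflection} of $R$ at $i$ is a pre-Nichols algebra in $\V$, on any basis of $\Gamma$, with Hilbert series $\mathcal H_K\cdot[-e_i]$.
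\end{definition}

Since $\mathcal H_R=\mathcal H_K\cdot[e_i]$, a reflection has the same dimension as $R$. By the uniqueness in \eqref{hilb}, its roots are those of $R$ with $e_i$ replaced by $-e_i$. The following construction is a form of partial dualization \cite{AHS,BLS,HS}. Part (1) is the usual reflection, while part (2) needs no Serre relation.

\begin{lemma}\label{reflect}
\begin{enumerate}
\item If $u_{ij}=0$ for all $j\ne i$, then $R$ has a reflection at $i$ on the basis $\sigma_iE$.
\item If $P(K)=K_1$, then $R$ has a reflection at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R^\vee=K^*\#A$. Negating all its degrees gives the required Hilbert series.

(1) As $K_1$ generates $K$, we have $P(K^*)=K_1^*$. By \eqref{lower}, $D_iK_1$ is spanned by the $\ad_i^kX_j$ with $k<r_{ij}$. So the kernel of $D$ on $K_1^*$ has a basis with degrees $-\sigma_ie_j$, $j\ne i$. By \eqref{prim}, $P(R^\vee)$ has a basis with degrees $-\sigma_iE$. The dual of $R^\vee$ is graded by $\N\sigma_iE$, with $\kk$ in degree zero, and its indecomposables have a basis with degrees $\sigma_iE$. It is therefore a pre-Nichols algebra on $\sigma_iE$.

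(2) Now $K_1^*$ generates $K^*$. Let $k_j$ be maximal with $\ad_i^{k_j}X_j\ne0$. Under the action of $X_i$, the functionals dual to these vectors generate $K_1^*$. So $R^\vee$ is a pre-Nichols algebra on the basis formed by $e_i$ and the $-e_j-k_je_i$. We may negate its grading, because $\chi(-\alpha,-\beta)=\chi(\alpha,\beta)$.
\end{proof}

Call $\beta\in\Gamma$ \emph{indivisible} if $\beta\notin l\Gamma$ for all $l\ge2$. Say that $R$ is of \emph{Cartan type} if $\tq_{ij}=q_{ii}^{-r_{ij}}$ for all $i\ne j$. Its Cartan matrix $C$ then has entries $c_{ii}=2$ and $c_{ij}=-r_{ij}$. The next proof is the standard Weyl groupoid argument; compare \cite{H1,HS}.

\begin{lemma}\label{walk}
Fix $\chi$ and $d$, and let $\mathcal P$ be the class of pre-Nichols algebras in $\V$ of dimension at most $d$, on all bases of $\Gamma$.
\begin{enumerate}
\item If every member of $\mathcal P$ has a reflection at every $i$, then all their roots are indivisible.
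\item If every member of $\mathcal P$ satisfies the Serre relations, then all are Nichols algebras, and those of Cartan type have $\det C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $R\in\mathcal P$ on $E$, and call a vector positive or negative according to its coordinate sum in $E$. As long as the current basis has a positive member, reflect at the first such member. Each step negates one positive root, so the process stops. At that point all basis vectors are negative, hence so are all roots. Therefore $\rts(R)$ is exactly the list of vectors at which we reflected. Each of these belongs to a basis of $\Gamma$.

(2) Run this process using Lemma \ref{reflect}(1). The list then depends only on $(\chi,E)$. So $R$ and its quotient $\B(\chi,E)\in\mathcal P$ have the same roots, and they coincide by \eqref{hilb}.

Suppose $R$ is of Cartan type. If $\sigma_i\beta=\beta-le_i$, then $\tchi(e_i,\beta)=q_{ii}^l$. So $\sigma_i$ preserves $\chi(\beta,\beta)$, and hence $\tchi$. Thus for $w$ in $W=\langle\sigma_1,\dots,\sigma_\theta\rangle$, the basis $wE$ has the same diagram as $E$, and reflection at $i$ takes it to $w\sigma_iE$. All these bases therefore lie in the finite set $\pm\rts(R)$, and $W$ is finite. For a $W$-invariant scalar product on $\Gamma\otimes\mathbb R$ we have $c_{ij}=2(e_i,e_j)/(e_i,e_i)$, so $\det C>0$.
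\end{proof}

\subsection{The Serre relations}\label{serre}
We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{gen}]
Assume the theorem in dimensions less than $d$, for all $\Gamma$ and $\chi$. The Serre relations then hold in those dimensions. They also hold in dimension $d$ and rank at least $3$, because there any two $X_i$ generate a proper subalgebra. By Lemma \ref{walk}(2), it suffices to rule out a pre-Nichols algebra $R$ of rank $2$ and dimension $d$ with $u_{12}\ne0$.

\smallskip\noindent\emph{Step 1: the roots of $R$ are indivisible.}
We check the hypothesis of Lemma \ref{walk}(1). Let $Q$ be a pre-Nichols algebra of rank $2$ and dimension at most $d$. Let $\{i,j\}=\{1,2\}$, and write $Q=K\#A$ as above. If $u_{ij}=0$ in $Q$, Lemma \ref{reflect}(1) applies. If $u_{ij}\ne0$, we claim that $P(K)=K_1$, so that Lemma \ref{reflect}(2) applies.

Otherwise $P(K)\cap K_l\ne0$ for some $l\ge2$. This space is stable under the nilpotent operator $D_i$, so it contains a homogeneous $w\ne0$ with $D_iw=0$. By \eqref{prim}, $w$ is primitive in $Q$. The ideal $(w)$ lies in $X_j$-degree at least $2$. Hence $Q/(w)$ is a pre-Nichols algebra of dimension less than $d$ in which $u_{ij}\ne0$, which is impossible.

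\smallskip\noindent\emph{Step 2: a third generator.}
Write $q=q_{11}$, $p=q_{22}$, $r=r_{12}$, and let $N$ be the order of $q$. Since $\ad_1^N=0$ and $u_{12}\ne0$, we have $r\le N-2$, and so $\tq_{12}=q^{-r}$.

Filter $R$ by the length of words in the three primitive elements $X_1,X_2,u_{12}$. The associated graded Hopf algebra $\overline R$ is graded by $\Gamma\times\Z$. It is generated by nonzero elements of the linearly independent degrees
\[ f_1=(e_1,1),\qquad f_2=(e_2,1),\qquad f_3=((r+1)e_1+e_2,1). \]
So $\overline R$ is a pre-Nichols algebra of rank $3$ and dimension $d$, for the pullback of $\chi$ to the lattice spanned by the $f_i$. The new labels are
\[ q_{33}=q^{r+1}p,\qquad \tq_{13}=q^{r+2},\qquad \tq_{23}=q^{-r(r+1)}p^2 . \]
Projection to $\Gamma$ takes $\mathcal H_{\overline R}$ to $\mathcal H_R$, so it takes roots to roots by the uniqueness in \eqref{hilb}.

The vector $\beta_k=kf_1+f_2+f_3$ projects to $(k+r+1)e_1+2e_2$. By Step 1, two consecutive $\beta_k$ cannot both be roots of $\overline R$. Since $\tchi(f_1,\beta_k)=q^{2k+2}$, Lemma \ref{string}, which we always use with $j=3$, gives
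\begin{equation}\label{parity}
\beta_k\in\rts(\overline R)\ \Longrightarrow\ q^{2k+2}=1 .
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
Lemma \ref{walk}(2) applies to $\overline R$, which has rank $3$. It also applies to the subalgebras on two vertices, which have dimension less than $d$. It follows that
\begin{itemize}
\item[$(*)$] no two vertices of $\overline R$ have labels $z$ and $-z$ and edge label $z^2$.
\end{itemize}
Indeed, we would have $z\ne\pm1$, so the orders $N',N''$ of $z,-z$ would be $3$ and $6$ in some order, or both at least $4$. The pair would be of Cartan type with $\det C=4-(N'-2)(N''-2)\le0$.

If $N=2$, then $r=0$ and the vertices $2,3$ violate $(*)$. So $N>2$, and $f_2+f_3$ is not a root by \eqref{parity}. Lemma \ref{string} for the root $f_3$ now gives $\tq_{23}=1$, that is, $p^2=q^{r(r+1)}$. If $r=0$, then $p=-1$ and the vertices $1,3$ violate $(*)$. If $r=N-2$, then $p^2=q^2$ and $q_{33}=p/q\ne1$, so $p=-q$ and the vertices $1,2$ violate $(*)$.

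Hence $0<r<N-2$. Then $\tchi(f_1,f_3)=q^{r+2}$ and $\tchi(f_2,f_1+f_3)=q^{-r}$ are both different from $1$. Lemma \ref{string} shows that $f_1+f_3$ is a root, and then that $\beta_1$ is a root. By \eqref{parity}, $N=4$ and $r=1$. So $\tq_{12}=\tq_{13}=q^{-1}$, $\tq_{23}=1$ and $\{q_{22},q_{33}\}=\{q,q^{-1}\}$. Thus $\overline R$ is of Cartan type and, up to exchanging the vertices $2$ and $3$,
\[ C=\begin{pmatrix}2&-1&-1\\-1&2&0\\-3&0&2\end{pmatrix}. \]
This matrix has determinant $0$, contradicting Lemma \ref{walk}(2).
\end{proof}

\section{Classification results}
It remains to carry Theorem \ref{gen} over to $\YD$ and to read off the root datum.

\subsection{The coinvariant subalgebra is a Nichols algebra}
A Hopf algebra in $\YD$ need not be $\Z^\theta$-graded, so we degenerate it before using Lemma \ref{untwist}.

\begin{proposition}\label{twisted}
Let $\Phi=\Phi_\ua$, and let $R$ be a finite-dimensional $\N$-graded Hopf algebra in $\YD$ with $V=R_1$ of diagonal type. If $V$ generates $R$, or if $P(R)=V$, then $R\cong\B(V)$.
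\end{proposition}

\begin{proof}
Suppose that $V$ generates $R$, and take $(\chi,E)$ as in Lemma \ref{untwist}. Order $\N^\theta$ by total degree and then lexicographically. Filter $R$ by the images of the spaces $\bigoplus_{\beta\le\alpha}T_\Phi(V)_\beta$. The order is compatible with addition, so the product and coproduct respect the filtration. We obtain a $\Z^\theta$-graded surjection $T_\Phi(V)\to\gr R$ which preserves both and is injective on $V$.

Its kernel $I$ is a $\Z^\theta$-graded ideal and coideal of $T_\Phi(V)$, and hence of $T(\chi,E)$ by Lemma \ref{untwist}. So $T(\chi,E)/I$ is a pre-Nichols algebra of the same dimension as $R$. Theorem \ref{gen} gives $\dim R=\dim\B(\chi,E)=\dim\B(V)$, so the surjection $R\to\B(V)$ is bijective.

If instead $P(R)=V$, then $V^*$ generates $R^*$, and $R^*$ is a Nichols algebra by the first case. So $P(R^*)=V^*$, which means that $V$ generates $R$.
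\end{proof}

\subsection{The main theorem}
As in \cite[\S5.1]{HLYY}, the associator is taken in normal form. The first assertion of part (2) justifies this.

\begin{theorem}[Huang--Liu--Yang--Ye]\label{main}\leavevmode
\begin{enumerate}
\item For each root datum $\DD$ over $G$, the pointed Majid algebra $\MM(\DD)$ is connected, coradically graded and of diagonal type, with group $G$. It has finite dimension exactly when every restricted PBW generator of $\B(\DD)$ has finite height.
\item Let $\MM$ be a finite-dimensional pointed Majid algebra which is connected, coradically graded and of diagonal type, with $\MM_0=(\kk G,\Phi)$. Then $G$ is abelian, and a twist by a $2$-cochain on $G$ brings $\Phi$ to the form $\Phi_\ua$. When $\Phi=\Phi_\ua$, we have $\MM\cong\MM(\DD)$ for some root datum $\DD$ over $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The primitives of $\B(\DD)$ form its degree one part $\bigoplus_jL(s_j,\xi_j)$, and the $\pi s_j$ generate $G$ by (R1). The first assertion follows from Subsection \ref{bos}. By (R2), Subsection \ref{pre} and Lemma \ref{untwist}, $\B(\DD)$ has finitely many restricted PBW generators. The dimension of $\MM(\DD)$ is $|G|$ times the product of their heights.

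(2) Write $\MM=R\#\kk G$. The degree of a one-dimensional object is central in $G$. Such degrees generate $G$, so $G$ is abelian and Proposition \ref{normal} applies. Now let $\Phi=\Phi_\ua$. By Proposition \ref{twisted}, $R\cong\B(R_1)$.

Write $R_1=\bigoplus_jL(s_j,\xi_j)$ with $s_j=\bar s_j$, and let $\mathbf S$ have rows $s_j$. These rows generate $G$. They then generate $\prod_k\Z_{m_k^2}$, because the two groups have the same quotient modulo each prime. This is (R1). Since $m_k\mid m_i$ for $k\ge i$, the number $\xi_j(\epsilon_i)^{m_i}=\psi_\ua(s_j,m_i\epsilon_i)$ is an $m_i$-th root of unity. So $\xi_j(\epsilon_i)=\zeta_{m_i^2}^{x_{ij}}$ with $0\le x_{ij}<m_i^2$, and admissibility gives (R3). Finally, $\B(\chi,E)$ is finite-dimensional by Lemma \ref{untwist}, so the diagram $\mathcal D$ defined by (R2) is arithmetic. Thus $\DD=(\mathcal D,\mathbf S,\mathbf X)$ is a root datum with the given $\ua$, and $\MM\cong\MM(\DD)$.
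\end{proof}

\subsection{A corollary}
We also recover \cite[Corollary 5.8]{HLYY}, by the same deduction as there.

\begin{corollary}
If $\MM$ is a finite-dimensional pointed Majid algebra and $\gr\MM$ is of diagonal type, then its group-like and skew-primitive elements generate $\MM$.
\end{corollary}

\begin{proof}
Write $\gr\MM=R\#\kk G$. It suffices to show that $R_1$ generates $R$. Since $R_1^*$ generates $R^*$, all $G$-degrees of $R$ lie in the subgroup $G'$ generated by those of $R_1$. Theorem \ref{main}(2) applies to $R\#\kk G'$, and twisting does not affect generation.
\end{proof}

\end{document}
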